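\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mx}{\mathfrak{X}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ldr}[1]{{\pounds}_{#1}}
\newcommand{\ip}[1]{{\mathbf{i}}_{#1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Natural lifts via the canonical symplectic form]{Natural lifts of Dorfman brackets\\ via the canonical symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

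\begin{abstract}
This note gives a short proof of the theorem of Jotz Lean and Kirchhoff-Lukat
that Dorfman brackets on $TM\oplus E^*$ correspond to bracket-preserving lifts
to linear sections of $TE\oplus T^*E\to E$.

A section of $TM\oplus E^*$ defines a vector field and an exact one-form on
$E\oplus T^*M$. We show that its lift is obtained from this pair by a gauge
transformation with the canonical symplectic form of $T^*M$, followed by the
projection to $E$. The theorem then follows from Cartan's formulas.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Courant-Dorfman bracket on $TM\oplus T^*M$ originates in the work of
Courant \cite{Courant90} and Dorfman \cite{Dorfman87} on Dirac structures, and
it became the model for the Courant algebroids of Liu, Weinstein and Xu
\cite{LiWeXu97}. Brackets of a similar kind, with $T^*M$ replaced by a sum of
bundles of forms, appear in the generalised geometry of M-theory
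\cite{Hull07}. Baraglia studied them as Leibniz algebroids \cite{Baraglia12}.

Let $E\to M$ be a vector bundle. A Leibniz algebroid bracket on $TM\oplus E^*$
with anchor $\pr_{TM}$ is called a \emph{Dorfman bracket}. Jotz Lean and
Kirchhoff-Lukat discovered that each of these is a restriction of the
Courant-Dorfman bracket of the manifold $E$. Their main result
\cite[Proposition 4.1 and Theorem 4.2]{JoKi18} reads as follows; the terms are
defined in Sections \ref{sec:prelim} to \ref{sec:lifts}.

\begin{theorem*}
Anchored brackets $\lb\cdot\,,\cdot\rb$ on $TM\oplus E^*$ are in bijection with
$\R$-linear maps
$\Xi\colon\Gamma(TM\oplus E^*)\to\Gamma^l_E(TE\oplus T^*E)$ such that each
$\Xi(\nu)$ is linear over $\nu$. The bracket is a Dorfman bracket if and only
if
\[
\Xi\lb\nu_1,\nu_2\rb=\lb\Xi(\nu_1),\Xi(\nu_2)\rb
\]
for all $\nu_1,\nu_2\in\Gamma(TM\oplus E^*)$, where the right-hand side is the
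Courant-Dorfman bracket on $TE\oplus T^*E\to E$.
\end{theorem*}

The proof in \cite{JoKi18} encodes linear sections by derivations of
$E\oplus T^*M$. It computes the bracket of two arbitrary linear sections in
these terms, by testing Lie derivatives on linear and core vector fields, and
then compares the result with two separate components of the Jacobi identity.

We prove the theorem, for the same lift, by working on the total space of
$E\oplus T^*M$ instead of $E$. There a section $\nu$ defines a linear function
$\ell_\nu$, the operator $\lb\nu,\cdot\rb$ defines a vector field $W_\nu$, and
the Jacobi identity says that $\nu\mapsto W_\nu$ preserves brackets. Let $p$ be
the projection to $E$, and let $\omega$ be the pullback of the canonical
symplectic form of $T^*M$. Our observation is that the lift
$\Xi(\nu)=(V_\nu,\alpha_\nu)$ is given by
\begin{equation}\label{eq:idea}
V_\nu=p_*W_\nu,\qquad p^*\alpha_\nu=\dr\ell_\nu+\ip{W_\nu}\omega.
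\end{equation}
The theorem then holds because $\omega$ is closed and its kernel contains no
nonzero vector tangent to the fibres of $p$. The proof has two computations,
\eqref{eq:cartan} and \eqref{eq:key}, and it uses no result of \cite{JoKi18}.
It needs neither a formula for the bracket of linear sections nor the Jacobi
identity of the Courant-Dorfman bracket.

Sections \ref{sec:prelim} and \ref{sec:linear} fix the definitions and
establish the one lemma that we need. Section \ref{sec:lifts} contains the
proof of the theorem, and explains what it owes to \cite{KiWe01} and
\cite{AlBuMe09}. Section \ref{sec:examples} gives two examples, and Appendix
\ref{app} checks that our lift is the one of \cite{JoKi18}.

\subsection*{Notation and conventions}
Throughout, $q_E\colon E\to M$ is a smooth vector bundle and
\[
Q=TM\oplus E^*,\qquad Q^*=E\oplus T^*M.
\]
Sections of $Q$ are written $\nu=(X,\varepsilon)$ or
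$\nu_k=(X_k,\varepsilon_k)$. Functions on $M$ are identified with their
pullbacks to vector bundles over $M$. If $F\to M$ is a vector bundle and
$s\in\Gamma(F^*)$, then $\ell_s\in C^\infty(F)$ is the function
$\langle s,\cdot\rangle$. We use local coordinates $x^i$ on $M$, with
$\partial_i=\partial/\partial x^i$, and linear fibre coordinates $u^a$ on $E$.
Repeated indices $i,j,a$ are summed.

\section{Preliminaries on Dorfman brackets and derivations}\label{sec:prelim}
The \textbf{Courant-Dorfman bracket} of a manifold is defined on pairs of a
vector field and a one-form by
\[
\lb(V_1,\alpha_1),(V_2,\alpha_2)\rb
=\left([V_1,V_2],\ \ldr{V_1}\alpha_2-\ip{V_2}\dr\alpha_1\right).
\]

A \textbf{derivation} of a vector bundle $F^*\to M$ with symbol $X\in\mx(M)$ is
an $\R$-linear operator $D$ on $\Gamma(F^*)$ with $D(fs)=fDs+X(f)s$. Such an
operator is local, so it can be applied to local sections. It defines a vector
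field $W$ on $F$ by
\begin{equation}\label{eq:linvf}
W(\ell_s)=\ell_{Ds},\qquad W(f)=X(f)
\end{equation}
for $s\in\Gamma(F^*)$ and $f\in C^\infty(M)$. This is the usual bijection
between derivations with symbol $X$ and \textbf{linear vector fields} over $X$
(see \cite[\S3.4]{Mackenzie05}). The functions $\ell_s$ and $f$ supply local
coordinates on $F$, so any vector field on $F$ is determined by its action on
them.

\begin{definition}
An \textbf{anchored bracket} on $Q$ is an $\R$-bilinear bracket on $\Gamma(Q)$
such that
\begin{align}
\lb\nu_1,f\nu_2\rb&=f\lb\nu_1,\nu_2\rb+X_1(f)\nu_2,\label{eq:leibniz}\\
\pr_{TM}\lb\nu_1,\nu_2\rb&=[X_1,X_2]\label{eq:anchor}
\end{align}
for all $\nu_1,\nu_2\in\Gamma(Q)$ and $f\in C^\infty(M)$. It is a
\textbf{Dorfman bracket} if
\[
\Jac(\nu_1,\nu_2,\nu_3):=\lb\nu_1,\lb\nu_2,\nu_3\rb\rb
-\lb\nu_2,\lb\nu_1,\nu_3\rb\rb-\lb\lb\nu_1,\nu_2\rb,\nu_3\rb
\]
vanishes identically.
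\end{definition}

No locality is assumed in the first argument. Condition \eqref{eq:anchor} is
automatic when \eqref{eq:leibniz} and $\Jac=0$ hold: the derivation
$\lb\lb\nu_1,\nu_2\rb,\cdot\rb$ is then the commutator of $\lb\nu_1,\cdot\rb$
and $\lb\nu_2,\cdot\rb$, so its symbol is $[X_1,X_2]$.

\section{Sections of $TE\oplus T^*E\to E$}\label{sec:linear}
We first recall which sections of $TE\oplus T^*E\to E$ are linear. We then
relate arbitrary sections to vector fields and functions on $Q^*$.

\subsection{Linear sections}
The space $TE\oplus T^*E$ has a second vector bundle structure, with base $Q$.
Its projection $\Phi_E$ applies $Tq_E$ to vectors and restricts covectors to
the fibres of $E$. Write an element over the point $(x,u)\in E$ as
\[
\left(\dot x^i\partial_{x^i}+\dot u^a\partial_{u^a},\
\pi_i\,\dr x^i+\kappa_a\,\dr u^a\right).
\]
Then $\Phi_E$ sends it to $(x,\dot x,\kappa)$, and $(u,\dot u,\pi)$ are linear
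coordinates on the fibres of $\Phi_E$.

A section $\chi$ of $TE\oplus T^*E\to E$ is \textbf{linear over}
$\nu=(X,\varepsilon)$ if it is a vector bundle morphism from $E\to M$ to
$TE\oplus T^*E\to Q$ covering $\nu$. In particular
$\Phi_E(\chi(e_m))=\nu(m)$ for all $e_m\in E_m$. The linear sections form the
space $\Gamma^l_E(TE\oplus T^*E)$.

In coordinates, the condition is that $\dot x=X(x)$ and
$\kappa=\varepsilon(x)$, and that $\dot u$ and $\pi$ are linear in $u$. The
linear sections over $\nu$ are therefore exactly the pairs
\begin{equation}\label{eq:linsec}
\chi=(V,\ \dr\ell_\varepsilon+\Lambda_\beta),\qquad
\Lambda_\beta:=\ell_{\beta(\partial_i)}\,\dr x^i,
\end{equation}
with $V$ a linear vector field over $X$ and $\beta\in\Omega^1(M,E^*)$. Both $V$
and $\beta$ are determined by $\chi$. The notation $\Lambda_\beta$ follows
\cite{BuCa12}.

\subsection{Sections defined by vector fields and functions on $Q^*$}
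Let $p\colon Q^*\to E$ be the projection, and let $\omega\in\Omega^2(Q^*)$ be
the pullback of the canonical symplectic form along $Q^*\to T^*M$. With
$y_i=\ell_{(\partial_i,0)}$, the functions $(x^i,u^a,y_i)$ are coordinates on
$Q^*$, and
\[
p(x,u,y)=(x,u),\qquad \omega=\dr y_i\wedge\dr x^i.
\]
For $W\in\mx(Q^*)$, $h\in C^\infty(Q^*)$ and a section $\chi=(V,\alpha)$ of
$TE\oplus T^*E\to E$, we write $(W,h)\sim\chi$ if
\[
W\text{ is $p$-related to }V\qquad\text{and}\qquad
p^*\alpha=\dr h+\ip{W}\omega.
\]

\begin{lemma}\label{lem}
Suppose that $(W_k,h_k)\sim\chi_k$ for $k=1,2$.
\begin{enumerate}
\item We have $([W_1,W_2],W_1(h_2))\sim\lb\chi_1,\chi_2\rb$.
\item If $h_1=h_2$, then $\chi_1=\chi_2$ if and only if $W_1=W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi_k=(V_k,\alpha_k)$.

(1) The vector field $[W_1,W_2]$ is $p$-related to $[V_1,V_2]$. Since $\omega$
is closed, $\dr(p^*\alpha_1)=\ldr{W_1}\omega$. Hence
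\begin{equation}\label{eq:cartan}
\begin{split}
p^*(\ldr{V_1}\alpha_2-\ip{V_2}\dr\alpha_1)
&=\ldr{W_1}(\dr h_2+\ip{W_2}\omega)-\ip{W_2}\ldr{W_1}\omega\\
&=\dr(W_1(h_2))+\ip{[W_1,W_2]}\omega.
\end{split}
\end{equation}

(2) As $p$ is a surjective submersion, $(W_k,h_k)$ determines $\chi_k$.
Conversely, if $\chi_1=\chi_2$, then $Z=W_1-W_2$ satisfies $Tp(Z)=0$ and
$\ip{Z}\omega=0$. The first equation gives $Z=z_i\partial_{y_i}$, and the
second then reads $z_i\,\dr x^i=0$. So $Z=0$.
\end{proof}

\section{Dorfman brackets and their lifts}\label{sec:lifts}
A \textbf{lift} is an $\R$-linear map
$\Xi\colon\Gamma(Q)\to\Gamma^l_E(TE\oplus T^*E)$ such that $\Xi(\nu)$ is linear
over $\nu$ for every $\nu$.

For a fixed first argument $\nu=(X,\varepsilon)$, conditions
\eqref{eq:leibniz} and \eqref{eq:anchor} say precisely that
\begin{equation}\label{eq:bracket}
\lb\nu,(Y,\eta)\rb=\left([X,Y],\ \nabla_\nu\eta+\beta_\nu(Y)\right)
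\end{equation}
for a derivation $\nabla_\nu$ of $E^*$ with symbol $X$ and a form
$\beta_\nu\in\Omega^1(M,E^*)$. By \eqref{eq:linvf} and \eqref{eq:linsec}, the
same data describe a linear section over $\nu$, namely
\begin{equation}\label{eq:lift}
\Xi(\nu)=\left(V_\nu,\ \dr\ell_\varepsilon+\Lambda_{\beta_\nu}\right),
\end{equation}
where $V_\nu\in\mx(E)$ is the linear vector field of $\nabla_\nu$. On both
sides, $\R$-linearity in $\nu$ means $\R$-linearity of
$\nu\mapsto(\nabla_\nu,\beta_\nu)$. This proves the first part of the theorem.

\begin{proposition}\label{prop:bijection}
Formulas \eqref{eq:bracket} and \eqref{eq:lift} define a bijection between
anchored brackets on $Q$ and lifts.
\end{proposition}

Fix an anchored bracket with lift $\Xi$. Let $W_\nu\in\mx(Q^*)$ be the linear
vector field of the derivation $\lb\nu,\cdot\rb$ of $Q$, so that
\begin{equation}\label{eq:W}
W_\nu(\ell_{\nu'})=\ell_{\lb\nu,\nu'\rb},\qquad W_\nu(f)=X(f)
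\end{equation}
for $\nu'\in\Gamma(Q)$ and $f\in C^\infty(M)$. We now prove \eqref{eq:idea}.

\begin{proposition}\label{prop:key}
For every $\nu\in\Gamma(Q)$ we have $(W_\nu,\ell_\nu)\sim\Xi(\nu)$.
\end{proposition}

\begin{proof}
Both $W_\nu$ and $V_\nu$ act as $X$ on $C^\infty(M)$. Since
$p^*\ell_\eta=\ell_{(0,\eta)}$ for $\eta\in\Gamma(E^*)$, formula
\eqref{eq:bracket} gives $W_\nu(p^*\ell_\eta)=p^*(V_\nu(\ell_\eta))$. So
$W_\nu$ is $p$-related to $V_\nu$.

Write $X=X^j\partial_j$. Then \eqref{eq:bracket} with
$(Y,\eta)=(\partial_i,0)$ gives
$W_\nu(y_i)=p^*\ell_{\beta_\nu(\partial_i)}-y_j\,\partial_iX^j$, and so
\begin{equation}\label{eq:key}
\ip{W_\nu}\omega=W_\nu(y_i)\,\dr x^i-X^j\,\dr y_j
=p^*\Lambda_{\beta_\nu}-\dr(X^jy_j).
\end{equation}
Adding the differential of $\ell_\nu=p^*\ell_\varepsilon+X^jy_j$ yields
$p^*(\dr\ell_\varepsilon+\Lambda_{\beta_\nu})$.
\end{proof}

The second part of the theorem follows.

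\begin{theorem}\label{main}
An anchored bracket on $TM\oplus E^*$ is a Dorfman bracket if and only if its
lift is \textbf{natural}, that is,
\[
\lb\Xi(\nu_1),\Xi(\nu_2)\rb=\Xi\lb\nu_1,\nu_2\rb
\qquad\text{for all }\nu_1,\nu_2\in\Gamma(TM\oplus E^*).
\]
\end{theorem}

\begin{proof}
Put $\nu=\lb\nu_1,\nu_2\rb$, so that $W_{\nu_1}(\ell_{\nu_2})=\ell_\nu$.
Proposition \ref{prop:key} and Lemma \ref{lem}(1) give
\[
([W_{\nu_1},W_{\nu_2}],\ell_\nu)\sim\lb\Xi(\nu_1),\Xi(\nu_2)\rb
\qquad\text{and}\qquad (W_\nu,\ell_\nu)\sim\Xi(\nu).
\]
By Lemma \ref{lem}(2), the two sections on the right are equal if and only if
the vector field $[W_{\nu_1},W_{\nu_2}]-W_\nu$ is zero. By \eqref{eq:W} and
\eqref{eq:anchor}, this vector field annihilates $C^\infty(M)$ and sends
$\ell_{\nu_3}$ to $\ell_{\Jac(\nu_1,\nu_2,\nu_3)}$. It is therefore zero if and
only if $\Jac(\nu_1,\nu_2,\cdot)=0$.
\end{proof}

\subsection{Links to known results on Leibniz algebras and on Courant morphisms}
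Extending an observation of Weinstein on Lie algebras \cite{Weinstein99},
Kinyon and Weinstein showed that a product on a vector space $\mathfrak g$ is
Leibniz exactly when the graph of left multiplication is closed under the
product $(A,a)\cdot(B,b)=([A,B],Ab)$ on
$\mathfrak{gl}(\mathfrak g)\times\mathfrak g$ \cite[Proposition 3.3]{KiWe01}.
The pairs $(W_\nu,\ell_\nu)$ form this graph for $\mathfrak g=\Gamma(Q)$, and
the last step of our proof is their argument.

Lemma \ref{lem} is an instance of known facts on Dirac morphisms. A closed
two-form acts by an automorphism of the Courant-Dorfman bracket \cite{SeWe01}.
Together with a smooth map it defines a Courant morphism, under which related
sections have related brackets; see \cite[\S2.2]{AlBuMe09} and
\cite[\S2.3]{BuIgSe09}. The property $\ker Tp\cap\ker\omega=0$ is the
nondegeneracy condition in the definition of a strong Dirac morphism. What this
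note adds is Proposition \ref{prop:key}, which places the lift in that setting
and which, to our knowledge, is new.

The lift itself and Theorem \ref{main} are due to \cite{JoKi18}. As pointed out
there, a second proof can be adapted from the computation of the
Courant-Dorfman bracket in a linear splitting of $TE\oplus T^*E$ in
\cite{Jotz18}. The bracket on all linear sections is identified in
\cite{JoKi18} with that of the omni-Lie algebroid of \cite{ChLi10}; see also
\cite{LaSh20}. Neither description is needed above.

\section{Two standard examples}\label{sec:examples}

\begin{example}
If $M$ is a point, a Dorfman bracket is a Leibniz algebra structure on $E^*$.
Here $p$ is the identity and $\omega=0$, so
$\Xi(\nu)=(W_\nu,\dr\ell_\nu)$. Theorem \ref{main} is then the criterion of
Kinyon and Weinstein.
\end{example}

\begin{example}
Let $E=TM$, with fibre coordinates $u^i$, and take the Courant-Dorfman bracket
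on $Q=TM\oplus T^*M$. For $\nu=(X,\theta)$ we have $\nabla_\nu=\ldr{X}$ and
$\beta_\nu(Y)=-\ip{Y}\dr\theta$. Formula \eqref{eq:lift} becomes
\[
\Xi(X,\theta)=\left(X^i\partial_{x^i}+u^j(\partial_jX^i)\,\partial_{u^i},\
\theta_i\,\dr u^i+u^j(\partial_j\theta_i)\,\dr x^i\right).
\]
These are the tangent lifts of $X$ and $\theta$, in agreement with
\cite[\S5.1]{JoKi18}.
\end{example}

\appendix

\section{On the definition of the lift}\label{app}
We check that \eqref{eq:lift} is the lift of \cite[\S4]{JoKi18}. That paper
starts from the derivation $\mathcal D_\nu$ of $Q^*$ dual to $\lb\nu,\cdot\rb$:
\[
\langle\nu',\mathcal D_\nu\tau\rangle
=X\langle\nu',\tau\rangle-\langle\lb\nu,\nu'\rb,\tau\rangle,
\qquad\nu'\in\Gamma(Q),\ \tau\in\Gamma(Q^*).
\]
Write $\mathcal D_\nu(e,0)=(\delta_\nu e,\phi_\nu(e))$ for $e\in\Gamma(E)$. The
lift of $\nu$ is defined there as
$(\widehat{\delta_\nu},\dr\ell_\varepsilon-\widetilde{\phi_\nu})$, where
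$\widehat{\delta_\nu}$ is the linear vector field of the dual derivation
$\delta_\nu^*$ of $E^*$ and
$\widetilde{\phi_\nu}(e_m)=(T_{e_m}q_E)^*\phi_\nu(e_m)$. Taking
$\nu'=(Y,\eta)$ and $\tau=(e,0)$ and inserting \eqref{eq:bracket}, we get
\[
\langle\eta,\delta_\nu e\rangle+\langle Y,\phi_\nu(e)\rangle
=X\langle\eta,e\rangle-\langle\nabla_\nu\eta,e\rangle
-\langle\beta_\nu(Y),e\rangle.
\]
Thus $\delta_\nu^*=\nabla_\nu$ and
$\widetilde{\phi_\nu}=-\Lambda_{\beta_\nu}$, and the two lifts coincide.

\begin{remark}
The definition of \cite{JoKi18} also makes sense for a bracket that satisfies
only \eqref{eq:leibniz}. Theorem \ref{main} remains true in this generality,
because each of its two conditions implies \eqref{eq:anchor}. For the Jacobi
identity this was shown in Section \ref{sec:prelim}. For naturality it follows
by projecting the vector field components to $M$.
\end{remark}

\end{document}
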